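# The geometry of random factorizations of a long cycle in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take a uniform factorization of the $n$-cycle into $n-1+2g$ transpositions. Draw its first $K$ factors, and also their product, as sets of chords of the unit disk. Féray and Kortchemski found the limits of these two pictures for $g=0$, and the limit of the first is known for fixed $g$. We determine their joint limit when $g=g_n$ and $K=K_n$ are arbitrary. For $1\ll g\ll n$, the phase transition moves from time $\sqrt n$ to time $\sqrt{n/(6g)}$, and the limit is a Poisson process of uniform chords. Whenever $g\to\infty$, we also count the long chords of the partial products, which gives an explicit permuton limit in linear genus. The main tool is an asymptotic formula, uniform in the genus, for the number of factorizations of a permutation with few cycles.

## 1. Introduction

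### 1.1. Model and motivation

Let $\mathfrak S_n$ be the symmetric group of $\mathbb Z/n\mathbb Z$, let $\mathfrak T_n$ be its set of transpositions, and let $\zeta_n=(1,2,\dots,n)$. For $g\ge0$, set $m=n-1+2g$ and
$$\mathfrak M_n^g=\{(\tau_1,\dots,\tau_m)\in\mathfrak T_n^m:\ \tau_1\cdots\tau_m=\zeta_n\}.$$
These are the factorizations of *genus* $g$. Dénes [Den59] proved that $|\mathfrak M_n^0|=n^{n-2}$, and Jackson [Jac88] enumerated $\mathfrak M_n^g$. Throughout, $g=g_n$ may depend on $n$, the tuple $(t_1,\dots,t_m)$ is uniform in $\mathfrak M_n^g$, and $\sigma_k=t_1\cdots t_k$.

The geometry of this model has been studied in bounded genus.

- For $g=0$, Féray and Kortchemski [FK18, Theorem 1.3] described the first $K_n$ factors and their product, with phase transitions when $K_n$ or $n-K_n$ is of order $\sqrt n$. They studied trajectories of points in [FK19].
- Thévenin [Th19] proved the convergence of the chord process for $g=0$. Other models of minimal factorizations are treated in [Th20, Bel22].
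- Féray, Louf and Thévenin [FLT22] extended the convergence of the chord process to every fixed genus. This is the closest earlier work.

These proofs rely on random trees and do not cover $g_n\to\infty$. That regime is better understood for uniform unicellular maps [ACCR13, JL21]. Here we remove all restrictions on the genus.

**Convention.** Products are read from left to right, so that $(\sigma\tau)(a)=\tau(\sigma(a))$.

### 1.2. An asymptotic formula for Hurwitz numbers

For $g\ge1$, define $\theta>0$, $p$ and $b$ by
$$\frac\theta2\coth\frac\theta2=\frac m{n-1},\qquad p=\tanh\frac\theta2,\qquad b=\frac\theta n.$$
Then
$$g\asymp n\min(\theta,\theta^2),\qquad p\asymp\min(1,\theta),\qquad \frac bm=\frac{p}{\binom n2},\tag{1}$$
and $p\sim\sqrt{6g/n}$ if $g=o(n)$. Set
$$S(x)=\frac{\sinh(x/2)}{x/2},\qquad D_n^2=2g+(n-1)\big(1-S(\theta)^{-2}\big)\asymp g.$$
Let $N_m(\rho)$ be the number of factorizations of a permutation $\rho$ into $m$ transpositions.

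**Proposition 1.1.** *Assume that $g_n\to\infty$, at any speed, and fix $\varepsilon>0$. Uniformly over the $\rho\in\mathfrak S_n$ of sign $(-1)^m$ whose cycles all have length at least $\varepsilon n$,*
$$N_m(\rho)\sim\sqrt{\frac2\pi}\;\frac{m!}{D_n\,b^m}\;\frac{(2\sinh(\theta/2))^{n-1}}{n!}.$$

What matters for us is that the right-hand side does not depend on $\rho$. Related asymptotics are known in fixed degree [ALR26], for one-part monotone Hurwitz numbers [BL26], for $\rho=\mathrm{id}$ up to a factor $e^{o(n)}$ [CLW22], and for double Hurwitz numbers when $2g/n-\log n\to\infty$ [LT26].

### 1.3. Factorizations as compact subsets of the unit disk

Let $\overline{\mathbb D}$ be the closed unit disk and $\mathbb S$ the unit circle. For $x,y\in\mathbb R/\mathbb Z$, write $[x,y]$ for the chord between $e^{-2\pi\mathrm ix}$ and $e^{-2\pi\mathrm iy}$. The chord of a transposition $(a,a')$ is $[a/n,a'/n]$. Set
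$$\dot{\mathcal F}_k=\mathbb S\cup\bigcup_{i\le k}(\text{chord of }t_i),\qquad \dot{\mathcal P}_k=\mathbb S\cup\bigcup_a\,[a/n,\sigma_k(a)/n].$$
For $g=0$ these are the sets of [FK18], except that we always include $\mathbb S$, as in [Th19, FLT22]. Convergence of sets refers to the Hausdorff distance $d_H$.

Up to extraction, every sequence $(g_n)$ falls into one of three regimes. Each has a time scale $T_n$ and an increasing family of random sets $(\mathbf X_c)$.

**(A) $g_n=g$ is fixed.** Here $T_n=\sqrt n$. Let $(\mathbf L_c)_{c\in[0,\infty]}$ be the process of [Th19], which reveals the chords of the Brownian triangulation $\mathbf L_\infty$ in a Poissonian way, with time normalized as in [FK18]. Pick three uniform points $0<x<y<z<1$, exchange the arcs $(x,y)$ and $(y,z)$, and move the endpoints of all chords accordingly. Doing this $g$ times independently and taking closures turns $(\mathbf L_c)$ into the process $(\mathbf X_c)$ of [FLT22].

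**(B) $g_n\to\infty$ and $g_n/n\to0$.** Here $T_n=1/p\sim\sqrt{n/(6g_n)}$. Independent chords with independent uniform endpoints arrive at the times of a Poisson process of rate $1$. The set $\mathbf X_c$ is the union of $\mathbb S$ and the chords present at time $c$, and $\mathbf X_\infty=\overline{\mathbb D}$.

**(C) $g_n/n\to\gamma\in(0,\infty]$.** Here $T_n=1$, and $p$ tends to the solution $p_\infty\in(0,1]$ of $\operatorname{artanh}(p_\infty)/p_\infty=1+2\gamma$. For an integer $c$, the set $\mathbf X_c$ is the union of $\mathbb S$ and a $\mathrm{Binomial}(c,p_\infty)$ number of independent uniform chords. Again $\mathbf X_\infty=\overline{\mathbb D}$.

**Theorem 1.2.** *Let $0\le K_n\le m$. In each of the regimes (A), (B), (C), the following convergences hold in distribution.*

*(i) If $K_n/T_n\to c<\infty$, then $(\dot{\mathcal F}_{K_n},\dot{\mathcal P}_{K_n})\to(\mathbf X_c,\mathbf X_c)$.*

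*(ii) If $K_n/T_n\to\infty$ and $(m-K_n)/T_n\to\infty$, then $(\dot{\mathcal F}_{K_n},\dot{\mathcal P}_{K_n})\to(\mathbf X_\infty,\mathbf X_\infty)$.*

*(iii) If $(m-K_n)/T_n\to c<\infty$, then $(\dot{\mathcal F}_{K_n},\dot{\mathcal P}_{K_n})\to(\mathbf X_\infty,\mathbf X_c)$.*

*Moreover, in regime (B), with $\mathbf X'$ an independent copy of $\mathbf X$, we have for the Skorokhod topology*
$$\big(\dot{\mathcal F}_{\lfloor cT_n\rfloor},\ \dot{\mathcal P}_{\lfloor cT_n\rfloor},\ \dot{\mathcal P}_{m-\lfloor cT_n\rfloor}\big)_{c\ge0}\longrightarrow(\mathbf X_c,\mathbf X_c,\mathbf X'_c)_{c\ge0}.\tag{2}$$

Regimes (B) and (C) are our main contribution. In regime (A), the first coordinate is due to [FLT22], and we add the partial products. For $g=0$ the statement is the theorem of [FK18] together with the joint convergence in (iii), which was left open there and follows quickly from [Th19].

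In growing genus, the limit in (ii) is the whole disk. The next result is much more precise.

**Theorem 1.3.** *Assume that $g_n\to\infty$, and let $k=k_n$ satisfy $p\min(k,m-k)\to\infty$. Set $s=k/m$ and*
$$\alpha=\frac{(1-e^{-\theta s})(1-e^{-\theta(1-s)})}{1-e^{-\theta}}.$$
*Then $n\alpha\to\infty$ and, for all disjoint closed arcs $U,V\subset\mathbb R/\mathbb Z$,*
$$\frac1{n\alpha}\,\#\{a:\ a/n\in U,\ \sigma_k(a)/n\in V\}\longrightarrow|U|\,|V|\qquad\text{in probability.}$$

For example, suppose that $g_n/n\to\gamma\in(0,\infty)$ and $k/m\to s\in(0,1)$. The measure $\frac1n\sum_a\delta_{(a/n,\sigma_k(a)/n)}$ has uniform marginals. It therefore converges to the mixture of Lebesgue measure on the square, with weight $\lim\alpha$, and the uniform measure on the diagonal.

**Strategy of the proof.** In Section 2 we write the generating function of $N_m(\rho)$ as a sum over the ways of merging the cycles of $\rho$. On a vertical line, the term in which all cycles merge dominates. In Section 3 we deduce that long factors are asymptotically independent and uniform. We then identify the trajectories of points and prove Theorem 1.3. Theorem 1.2 is proved in Section 4. Only regime (A) uses earlier scaling limits.

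**Perspective.** In linear genus, we expect macroscopic cycles to appear in $\sigma_k$ when $k/m$ crosses $(1-e^{-\theta})/\theta$. We do not prove this.

**Notation.** The letters $C$ and $\delta$ denote positive universal constants, which may change from line to line.

## 2. Counting factorizations in large genus

| Symbol | Meaning |
|---|---|
| $G_\beta(\rho)$ | $\sum_{j\ge0}N_j(\rho)\beta^j/j!$ |
| $J_\beta(\nu)$ | $(2\sinh(\beta\nu/2))^{\nu-1}/\nu!$ |
| $f(k)$ | $1/k!$ if $k\ge0$, and $0$ otherwise |
| $\mathrm{ct}(\lambda)$ | the content sum $\sum_i\lambda_i(\lambda_i+1-2i)/2$ |
| $\xi,\ \kappa$ | $\xi=\theta/(e^\theta-1)$ and $\kappa=\xi e^{-\xi}$ |

### 2.1. A contour integral

We use standard facts on characters and symmetric functions [Mac95]. For $\rho\in\mathfrak S_n$ with cycle lengths $\mu_1,\dots,\mu_\ell$, Frobenius' formula reads
$$N_j(\rho)=\frac1{n!}\sum_{\lambda\vdash n}\dim\lambda\ \chi^\lambda(\rho)\,\mathrm{ct}(\lambda)^j.$$
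Let $\phi_\beta$ be the linear form on symmetric functions with $\phi_\beta(s_\lambda)=\frac{\dim\lambda}{|\lambda|!}e^{\beta\,\mathrm{ct}(\lambda)}$. Then $G_\beta(\rho)$ is the image under $\phi_\beta$ of the product of power sums $\prod_l\sum_iX_i^{\mu_l}$. Expanding this product gives
$$G_\beta(\rho)=\sum_\Pi R_\beta(\nu_1,\dots,\nu_d),\qquad R_\beta(\nu_1,\dots,\nu_d):=\phi_\beta\Big(\sum_{i_1,\dots,i_d\text{ distinct}}X_{i_1}^{\nu_1}\cdots X_{i_d}^{\nu_d}\Big).\tag{3}$$
Here $\Pi$ runs over the set partitions of the cycles of $\rho$, $d$ is the number of blocks of $\Pi$, and $\nu_1\ge\dots\ge\nu_d$ are their total lengths.

The next formula is a variant of the determinantal formulas of Okounkov and Pandharipande [Oko02, OP06]. We prove it because the position of the contours matters.

**Lemma 2.1.** *Let $\operatorname{Re}\beta>0$, and set $x_a=z_ae^{\beta\nu_a/2}$ and $y_a=z_ae^{-\beta\nu_a/2}$. Then*
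$$R_\beta(\nu_1,\dots,\nu_d)=\oint\cdots\oint\det\Big[\frac1{x_a-y_{a'}}\Big]_{a,a'\le d}\ \prod_{a=1}^d\frac{e^{x_a-y_a}}{z_a^{\nu_a}}\,\frac{dz_a}{2\pi\mathrm i},$$
*for any circles centered at $0$ on which $|y_{a'}|<|x_a|$ for all $a,a'$. In particular, for $d=1$ we get Jackson's formula $R_\beta(n)=J_\beta(n)$.*

*Proof.* Work with $M\ge\sum_a\nu_a$ variables. For $\eta\in\mathbb Z_{\ge0}^M$, define $s_\eta$ by the usual quotient of alternants. Every symmetric polynomial $\sum_\eta c_\eta X^\eta$ equals $\sum_\eta c_\eta s_\eta$. Moreover,
$$\phi_\beta(s_\eta)=\det[f(\eta_i-i+k)]_{i,k\le M}\ e^{\beta\,\mathrm{ct}(\eta)}.$$
For a partition this is the determinantal formula for $\dim\lambda$, and both sides are antisymmetric in the numbers $\eta_i-i$.

Take $\eta_{i_a}=\nu_a$ for $a\le d$, and $\eta_i=0$ otherwise. Multiply the matrix on the right by the unitriangular matrix $[(-1)^{j-k}f(j-k)]_{k,j}$. The rows with $\eta_i=0$ become rows of the identity matrix, so the determinant equals
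$$\det\Big[\sum_{k\ge1}f(\nu_a-i_a+k)\,(-1)^{i_{a'}-k}f(i_{a'}-k)\Big]_{a,a'\le d}.$$
This expression vanishes if two of the $i_a$ coincide, so we may sum over all tuples $(i_a)$. Put $q_a=e^{\beta\nu_a/2}$ and let $M\to\infty$:
$$R_\beta=\sum_{\varpi\in\mathfrak S_d}\operatorname{sgn}\varpi\sum_{i,k\in\mathbb Z_{\ge1}^d}\ \prod_aq_a^{\nu_a+1-2i_a}f(\nu_a-i_a+k_{\varpi(a)})\,(-1)^{i_a-k_a}f(i_a-k_a).$$
The sum converges absolutely, since $|q_a|>1$. Write $k=k_a$ and $k'=k_{\varpi(a)}$. By the binomial theorem, the sum over $i_a$ equals
$$q_a^{1-k-k'}(q_a-q_a^{-1})^{\nu_a+k'-k}f(\nu_a+k'-k)=\oint\frac{e^{x_a-y_a}}{z_a^{\nu_a}}\,y_a^{k-1}x_a^{-k'}\,\frac{dz_a}{2\pi\mathrm i}.$$
Summing the geometric series in $k_1,\dots,k_d$ produces $\prod_a(x_a-y_{\varpi(a)})^{-1}$. ∎

**Lemma 2.2.** *If $\operatorname{Re}\beta=b>0$, then*
$$|R_\beta(\nu_1,\dots,\nu_d)|\le d!\,C^d\,(|\beta|/b)^{\nu_1+\dots+\nu_d}\prod_aJ_b(\nu_a).$$

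*Proof.* Choose $|z_a|=1/(|\beta|S(b\nu_a))$. Since $1\le S(x)\le\cosh(x/2)$ for real $x$, we have $|y_{a'}|<1/|\beta|<|x_a|$ and
$$|x_a-y_{a'}|\ge|z_a|\big(e^{b\nu_a/2}-S(b\nu_a)\big)\ge|z_a|\sinh(b\nu_a/2).$$
Since $S(x)=\int_{-1/2}^{1/2}e^{xu}du$, we have $|S(\beta\nu_a)|\le S(b\nu_a)$, that is, $|x_a-y_a|\le\nu_a$. The mean of $|e^{x_a-y_a}|$ over the $a$-th circle is therefore at most
$$\frac1{2\pi}\int_{-\pi}^\pi e^{\nu_a\cos u}du\le C\frac{e^{\nu_a}}{\sqrt{\nu_a}}\le C\frac{\nu_a^{\nu_a}}{\nu_a!}.$$
Expanding the determinant, we obtain
$$|R_\beta|\le d!\prod_a\frac{C\,(|\beta|\nu_aS(b\nu_a))^{\nu_a}}{\nu_a!\,\sinh(b\nu_a/2)}.$$
It remains to use $b\nu S(b\nu)=2\sinh(b\nu/2)$. ∎

### 2.2. Extracting coefficients

In the next statement, $\theta$, $b$ and $\kappa$ are those attached to $(n,m)$.

**Proposition 2.3.** *Assume that $g_n\to\infty$. Let $n'\le n$ and $m'\le m$ satisfy*
$$(1+\theta)(n-n')+(m-m')=o(\sqrt g).\tag{4}$$
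*Uniformly over the $\rho\in\mathfrak S_{n'}$ of sign $(-1)^{m'}$,*
$$\frac{N_{m'}(\rho)/m'!}{N_m(\zeta_n)/m!}=b^{m-m'}\Big(\frac\kappa b\Big)^{n-n'}\big(1+o(1)+O(\mathcal E(\rho))\big),$$
*where, with the notation of (3),*
$$\mathcal E(\rho)=\sum_{\Pi:\ d\ge2}d!\,C^d\prod_{a=2}^d\frac{e^{-\delta g\nu_a/n}}{b\,\nu_a^{3/2}}.$$

*Proof.* Set $\theta'=bn'$ and $h=m'-n'+1\sim2g$. By (1) and (4), we have $(1+\theta)(n-n')^2=o(n)$. In particular $\theta'\sim\theta$.

Conjugating $\lambda$ changes the sign of $\mathrm{ct}(\lambda)$ and multiplies $\chi^\lambda(\rho)$ by $(-1)^{m'}$. Hence
$$N_{m'}(\rho)=\frac2{n'!}\sum_\lambda\dim\lambda\ \chi^\lambda(\rho)\,\mathrm{ct}(\lambda)_+^{m'}.\tag{5}$$
Laplace inversion gives $x_+^{m'}/m'!=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}\beta=b}e^{\beta x}\beta^{-m'-1}d\beta$ for real $x$. Therefore
$$\frac{b^{m'}N_{m'}(\rho)}{m'!}=\frac1\pi\int_{\mathbb R}\frac{G_{b(1+\mathrm iu)}(\rho)}{(1+\mathrm iu)^{m'+1}}\,du.$$
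We insert (3) in this integral.

*Step 1: the term $d=1$.* It equals
$$\frac{J_b(n')}\pi\int_{\mathbb R}\Big(\frac{S(\theta'(1+\mathrm iu))}{S(\theta')}\Big)^{n'-1}\frac{du}{(1+\mathrm iu)^{h+1}}.$$
The integrand is the characteristic function of $W=Y_1+\dots+Y_{n'-1}-E_0-\dots-E_h$. Here all variables are independent, the $E_j$ are standard exponential, and the $Y_j$ have density proportional to $e^y$ on $[-\theta'/2,\theta'/2]$. We have
$$\mathbb EY_1=\tfrac{\theta'}2\coth\tfrac{\theta'}2-1,\qquad\operatorname{Var}Y_1=1-S(\theta')^{-2},\qquad\mathbb E|Y_1-\mathbb EY_1|^3\le C\operatorname{Var}Y_1.$$
For the last bound, note that $|Y_1|\le1/2$ if $\theta'\le1$. If $\theta'>1$, both sides are of order one, because $\theta'/2-Y_1$ is a truncated exponential variable.

By the definition of $\theta$ and (4),
$$\mathbb EW=(n'-1)\tfrac{\theta'}2\coth\tfrac{\theta'}2-m'-1=o(\sqrt g),\qquad\operatorname{Var}W\sim D_n^2.$$
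Lyapunov's theorem shows that $W/D_n$ is asymptotically standard Gaussian. Its characteristic function at $t$ is bounded by $(1+t^2/D_n^2)^{-(h+1)/2}\le(1+\delta t^2)^{-1}$. By dominated convergence, the term $d=1$ is
$$(1+o(1))\sqrt{2/\pi}\ J_b(n')/D_n.\tag{6}$$

*Step 2: the terms $d\ge2$.* We have $\int_{\mathbb R}(1+u^2)^{-h/2}du\le C/D_n$. By Lemma 2.2, the term of $\Pi$ is thus at most $d!\,C^dD_n^{-1}\prod_aJ_b(\nu_a)$. With $\psi=\log S$,
$$J_b(\nu)=b^{\nu-1}\,\frac{\nu^{\nu-1}}{\nu!}\,e^{(\nu-1)\psi(b\nu)}.\tag{7}$$
The function $\psi$ is convex, $\psi(0)=0$, and $\psi(x)\asymp\min(x,x^2)$ for $x>0$. Hence $\psi(b\nu_a)\le\psi(\theta')\nu_1/n'$, and by (1),
$$\sum_a(\nu_a-1)\psi(b\nu_a)-(n'-1)\psi(\theta')\le-(n'-1)\psi(\theta')\frac{n'-\nu_1}{n'}\le-\frac{\delta g}n\sum_{a\ge2}\nu_a.$$
Stirling's formula and $\nu_1\ge n'/d$ now give
$$\frac{\prod_aJ_b(\nu_a)}{J_b(n')}\le C^d\prod_{a\ge2}\frac{e^{-\delta g\nu_a/n}}{b\,\nu_a^{3/2}}.$$
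These terms therefore add up to $O(\mathcal E(\rho))$ times (6).

*Step 3: changing $n$ into $n'$.* The functions $\psi(x)$ and $x\psi'(x)=\frac x2\coth\frac x2-1$ are Lipschitz. For $n'<\nu\le n$, formula (7) yields
$$\log\frac{b\,J_b(\nu-1)}{J_b(\nu)}=-1-\psi(\theta)-\theta\psi'(\theta)+O\Big(\frac{(1+\theta)(n-n')}n\Big).$$
Since $1+\theta\psi'(\theta)=\theta/2+\xi$ and $1/S(\theta)=\xi e^{\theta/2}$, the main term is $\log\kappa$. Thus $J_b(n')/J_b(n)\sim(\kappa/b)^{n-n'}$. We conclude by applying (6) also to $N_m(\zeta_n)$. ∎

*Proof of Proposition 1.1.* Take $n'=n$ and $m'=m$ in Steps 1 and 2. There are boundedly many $\Pi$, and $b\nu_a^{3/2}\ge\varepsilon^{3/2}\theta\sqrt n\to\infty$ by (1). So (6) is the dominant term. ∎

## 3. Limit theorems for factors and trajectories

### 3.1. Two symmetries

The following lemma holds in every genus. Its first part, obtained from the classical Hurwitz moves, strengthens [FK18, Corollary 1.2(i)].

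**Lemma 3.1.** *(i) For $i_1<\dots<i_r$, the tuple $(t_{i_1},\dots,t_{i_r})$ has the law of $(t_1,\dots,t_r)$.*

*(ii) Let $\iota(a)=-a$ and $t_i^*=\iota\,t_{m+1-i}\,\iota$. Then $(t_i^*)$ is uniform in $\mathfrak M_n^g$, and its partial products satisfy $\sigma_{m-k}(a)=-\sigma_k^*(-a-1)$.*

*Proof.* Replacing two consecutive factors $(\tau,\tau')$ by $(\tau',\tau'\tau\tau')$ is a bijection of $\mathfrak M_n^g$. A fixed sequence of such moves brings the factors with indices $i_1,\dots,i_r$ to the front without changing them. For (ii), use $\iota\zeta_n^{-1}\iota=\zeta_n$ and $\sigma_{m-k}=\zeta_nt_m\cdots t_{m-k+1}$. ∎

In the rest of Section 3, we assume that $g_n\to\infty$. By (1), $\theta\sqrt n\ge\delta\sqrt g\to\infty$.

### 3.2. Long factors

For $\tau=(a,a')$, let $|\tau|\le1/2$ be the distance between $a/n$ and $a'/n$ in $\mathbb R/\mathbb Z$.

**Proposition 3.2.** *(i) For every fixed $r\ge1$,*
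$$\sum_{\tau_1,\dots,\tau_r\in\mathfrak T_n}|\tau_1|\cdots|\tau_r|\ \Big|\mathbb P(t_1=\tau_1,\dots,t_r=\tau_r)-p^r\tbinom n2^{-r}\Big|=o(p^r).$$

*(ii) The probability that $t_1$ and $t_2$ move a common point is $O(1/n)$.*

*Proof.* Let $\rho=\tau_r\cdots\tau_1\zeta_n$. By Proposition 2.3 and (1),
$$\mathbb P(t_1=\tau_1,\dots,t_r=\tau_r)=\frac{N_{m-r}(\rho)}{N_m(\zeta_n)}=p^r\tbinom n2^{-r}\big(1+o(1)+O(\mathcal E(\rho))\big).$$
For (i), it suffices to show that $\sum|\tau_1|\cdots|\tau_r|\,\mathcal E(\rho)=o(n^{2r})$. We bound the exponentials in $\mathcal E$ by $1$.

Say that the $\tau_j$ have $2r-\Delta$ distinct endpoints. These cut $\mathbb Z/n\mathbb Z$ into $2r-\Delta$ arcs $(u,u']$, and each cycle of $\rho$ is a union of arcs. The tuple $(\tau_j)$ is determined by:

- its pattern, meaning the coincidences and the cyclic order of its endpoints;
- the position of one endpoint;
- the lengths of all arcs but one.

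Fix the pattern, the partition $\Pi$, and the ranking of its blocks by length. There are boundedly many choices. Let $j_a$ be the number of arcs in block $a$, and take the omitted arc in block $1$. Since $1/b=n/\theta$, the sum of $\prod_{a\ge2}(b\nu_a^{3/2})^{-1}$ over the corresponding tuples is at most
$$n^{2r-\Delta}\prod_{a=2}^d\varepsilon_a,\qquad\varepsilon_a=\frac1\theta\sum_{\nu=1}^n\Big(\frac\nu n\Big)^{j_a-1}\nu^{-3/2}.\tag{8}$$
We always have $\varepsilon_a=O(1/\theta)$. In (ii) we have $r=2$, $\Delta\ge1$ and $d\le3$, so the probability is $O(p^2n^{-1}(1+1/\theta)^2)=O(1/n)$.

For (i), we show that each block $a\ge2$ contributes a factor $O(1/(\theta\sqrt n))=o(1)$. This is clear if $j_a\ge2$. Consider the blocks $a\ge2$ made of a single arc $(u,u']$. The corresponding pairs $\{u,u'\}$ are distinct and form a forest, because they are a proper subset of the sides of a polygon.

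If $(u,u')$ is one of the $\tau_j$, we insert the weight $|\tau_j|\le\nu_a/n$ in the sum defining $\varepsilon_a$, which becomes $O(1/(\theta\sqrt n))$.

Call the other single-arc blocks *exceptional*. Such an arc is a cycle of $\rho$, so $\tau_r\cdots\tau_1$ maps $u'$ to $u$. Thus $u$ and $u'$ are connected in the graph with edges $\tau_1,\dots,\tau_r$, through edges that meet another edge. There are at most $2\Delta$ such edges. Since the pairs $\{u,u'\}$ form a forest, there are at most $2\Delta$ exceptional blocks. The factor $n^{-\Delta}$ in (8) then supplies a factor $n^{-1/2}$ to each of them. ∎

### 3.3. Trajectories

The *trajectory* of $a$ is $(\sigma_k(a))_{0\le k\le m}$. In this subsection we assume that $m\le6n\log n$, so that $1+\theta=O(\log g)$. Set
$$w(\nu)=\frac{\nu^{\nu-1}}{\nu!}\kappa^\nu\qquad(\nu\ge1).$$
Since $\kappa=\xi e^{-\xi}$ with $\xi<1$, we have $\sum_\nu w(\nu)=\xi$ and $w(\nu)\le C\nu^{-3/2}$.

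We define a law $\mathbb Q$ on *scenarios* as follows.

- Each time $1,\dots,m$ is independently a *reset* with probability $\theta/m$, a *step of size $\nu$* with probability $w(\nu)/m$, and *blank* otherwise. We condition the number $L$ of resets to be at least $1$.
- The *anchors* $u_0,\dots,u_{L-1}$ are independent and uniform in $\mathbb Z/n\mathbb Z$. We put $u_L=u_0$.

A scenario defines a path. It starts at $u_0$, moves by $-\nu$ at a step of size $\nu$, and jumps to $u_l$ at the $l$-th reset if $l<L$. At the last reset, it jumps to the point that makes its final position equal to $u_0+1$.

Fix $q\ge1$ and let $A=g^{1/20}$. A $q$-tuple of scenarios is *good* if:

- each scenario has at most $A$ non-blank times, and all its steps have size at most $A$;
- no time is non-blank in two scenarios;
- all the anchors of the tuple are at mutual distance at least $n/A^3$.

The mean number of non-blank times is $O(1+\theta)=o(A)$, and the mean number of steps larger than $A$ is $O(A^{-1/2})$. Given the first condition, the other two fail with probability $O(A^2/m+1/A)$. Hence
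$$\mathbb Q^{\otimes q}(\text{good})\to1.\tag{9}$$

Let $\mathbb P_q$ be the law of the trajectories of $q$ independent uniform points. Let $\mathbb Q_q$ be the measure on $q$-tuples of paths induced by $\mathbb Q^{\otimes q}$ restricted to good tuples.

**Proposition 3.3.** *There is a sequence $\eta_n\to0$ such that $\mathbb P_q\ge(1-\eta_n)\mathbb Q_q$. In particular, $\mathbb P_q-\mathbb Q_q\to0$ in total variation.*

*Proof.* Fix a good tuple, with $r$ non-blank times and $L_{\mathrm{tot}}$ resets in total. Products and sums over $\nu$ run over the sizes of its steps.

The visited points are distinct. They form one cluster around each anchor, of radius at most $A^2+1=o(n/A^3)$. A reset either changes cluster or, when $L=1$, is a short forward jump. The paths therefore determine the good tuple. Given the starting points, its probability under $\mathbb Q^{\otimes q}$ is
$$\frac{(1-\frac{\theta+\xi}m)^{qm-r}}{\big(1-(1-\frac\theta m)^m\big)^q}\ \frac{\theta^{L_{\mathrm{tot}}}}{m^r\,n^{L_{\mathrm{tot}}-q}}\prod w(\nu)=(1+o(1))\,\frac{\kappa^q\,b^{L_{\mathrm{tot}}-q}}{m^r}\prod w(\nu),\tag{10}$$
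because $\theta e^{-\theta-\xi}/(1-e^{-\theta})=\kappa$.

We now count the factorizations with these trajectories. The $r$ factors at non-blank times are prescribed. Call their ordered product $\omega$. Every other factor must avoid the current positions of the $q$ paths. Move the prescribed factors to the front by Hurwitz moves. Each other factor is conjugated by the prescribed factors that followed it, so its constraint becomes that it avoids the $q$ *final* positions. The count is thus $N_{m-r}(\rho)$, where $\rho$ is $\omega^{-1}\zeta_n$ with these $q$ fixed points removed.

If a path visits $v_0,v_1,\dots$ in this order, then $\rho(v_{i-1})=v_i+1$. For unvisited $x$, we have $\rho(x)=x+1$. A step of size $\nu$ therefore gives a cycle $(v_i,v_{i-1}]$ of length $\nu$. The other cycles are unions of gaps between clusters. They form a permutation $\rho'$ of $n'=n-q-\sum\nu$ points, with $\ell\le qA$ cycles, each of length at least $n/(2A^3)$.

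Factorize each short cycle minimally, in $\nu^{\nu-2}$ ways, and shuffle these words with a factorization of $\rho'$. With $m'=m-L_{\mathrm{tot}}-\sum\nu$, this gives
$$\frac{N_{m-r}(\rho)}{(m-r)!}\ge\frac{N_{m'}(\rho')}{m'!}\prod\frac{\nu^{\nu-1}}{\nu!}.$$
The sign of $\rho'$ is $(-1)^{m'}$, and (4) holds because $A^2\log g=o(\sqrt g)$. Moreover $b(n/(2A^3))^{3/2}\ge\delta\sqrt g\,A^{-9/2}\ge1$ for large $n$, so that
$$\mathcal E(\rho')\le\ell^\ell\,\ell!\,C^\ell e^{-\delta g/(2A^3)}\to0.$$
By Proposition 2.3, uniformly over good tuples,
$$\frac{N_{m-r}(\rho)}{N_m(\zeta_n)}\ge(1-o(1))\,m^{-r}\,b^{L_{\mathrm{tot}}-q}\,\kappa^{q+\sum\nu}\prod\frac{\nu^{\nu-1}}{\nu!}.$$
This matches (10). The last assertion follows from (9). ∎

When $\theta\to0$, the number of jumps of a trajectory tends to $1+\mathrm{Poisson}(1)$, as it does in genus $0$ [FK19].

### 3.4. Proof of Theorem 1.3

By Lemma 3.1(ii), we may assume that $k\le m/2$. Then $\alpha\asymp\min(1,\theta s)$ and $\theta s=2kp/(n-1)$, so $n\alpha\to\infty$. Let $Z$ be the cardinality in the statement. Passing to subsequences, we treat two cases.

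**First case: $m\le6n\log n$.** It suffices to prove that $\mathbb EZ^q=(n\alpha)^q\big((|U||V|)^q+o(1)\big)$ for $q=1,2$. We have $\mathbb EZ^q=n^q\,\mathbb P_q(\mathcal A)$, where $\mathcal A$ is the event that all $q$ paths start in $nU$ and are in $nV$ at time $k$. Since $\alpha$ may tend to $0$, total variation is not enough, and we weight each path by its length.

Let $L_k$ be the number of resets up to time $k$, and let $H=L_k\mathbf 1_{L\ge2}$. Then
$$\mathbb Q[H]=\frac{k\theta}m\cdot\frac{1-(1-\theta/m)^{m-1}}{1-(1-\theta/m)^m}\sim\theta s.$$
Biasing $\mathbb Q$ by $H$ amounts to planting a reset at a uniform time in $\{1,\dots,k\}$ and conditioning the other times to contain a reset. The proof of (9) applies to this biased law, with an extra term $1/k\to0$ for a coincidence of planted times. Writing $\prod$ for a product over the $q$ scenarios or paths, we get
$$\mathbb Q^{\otimes q}\big[\textstyle\prod H;\ \text{not good}\big]=o((\theta s)^q).\tag{11}$$

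*The main term.* For a good tuple, $\mathcal A$ forces $1\le L_k<L$ in each scenario. This event has probability $(1+o(1))\alpha^q$, and its indicator is at most $\min(1,\prod H)$. By (9) and (11), conditionally on this event the tuple is good with probability $1-o(1)$. Under the same conditioning, the points $u_0$ and $u_{L_k}$ of all scenarios are independent and uniform. For a good tuple, the position at time $k$ is $u_{L_k}+o(n)$. Hence
$$\mathbb Q_q(\mathcal A)=\alpha^q\big((|U||V|)^q+o(1)\big).$$

*The remainder.* The measure $\mathcal R=\mathbb P_q-(1-\eta_n)\mathbb Q_q$ is nonnegative and has mass $o(1)$. Let $\Lambda$ be the total length of the jumps of a path up to time $k$, divided by $n$. Each factor moves two points, and two uniform points of $\mathbb R/\mathbb Z$ are at mean distance $1/4$. Lemma 3.1(i), Proposition 3.2(i) and $kp\to\infty$ therefore give
$$\int\textstyle\prod\Lambda\,d\mathbb P_q=\displaystyle\mathbb E\Big[\Big(\frac2n\sum_{i\le k}|t_i|\Big)^q\Big]\sim\Big(\frac{\theta s}4\Big)^q.$$
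On good tuples, $\Lambda\ge(1-o(1))\bar\Lambda$, where $\bar\Lambda=\frac1n\sum_{l\le L_k}\operatorname{dist}(u_{l-1},u_l)$. We have $\bar\Lambda\le H$ and $\mathbb Q[\bar\Lambda]\sim\mathbb Q[H]/4$. By (11),
$$\int\textstyle\prod\Lambda\,d\mathbb Q_q\ge(1-o(1))(\theta s/4)^q.$$
Subtracting, we find $\int\prod\Lambda\,d\mathcal R=o((\theta s)^q)$. On $\mathcal A$, each $\Lambda$ is at least $\operatorname{dist}(U,V)>0$. Thus $\mathcal R(\mathcal A)=o(\min(1,\theta s)^q)=o(\alpha^q)$, as required.

**Second case: $m>6n\log n$.** Now $\theta\to\infty$, $p\to1$ and $\alpha\sim1-e^{-2k/n}$. We use a crude form of the argument of Diaconis and Shahshahani [DS81]. If $\lambda_1=n-j$, then $\mathrm{ct}(\lambda)\le n(\lambda_1-1)/2\le\binom n2e^{-j/n}$. Also $\sum_{\lambda_1=n-j}(\dim\lambda)^2\le\binom nj^2j!\le n^{2j}$. Since $m-k\ge3n\log n$, formula (5) gives
$$N_{m-k}(\rho)=\frac2{n!}\binom n2^{m-k}(1+O(1/n))$$
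for every $\rho$ of sign $(-1)^{m-k}$. Up to $o(1)$ in total variation, we may thus assume that $t_1,\dots,t_k$ are independent and uniform.

Let $M$ be the number of points moved by $\sigma_k$, and $M'\ge M$ the number of points moved by at least one of $t_1,\dots,t_k$. Then
$$\mathbb EM=(n-1)\big(1-(1-\tfrac2{n-1})^k\big)\sim n\alpha,\qquad\mathbb EM'=n\big(1-(1-\tfrac2n)^k\big)\sim n\alpha.$$
The variable $M'$ is a sum of negatively correlated indicators, so $M'/(n\alpha)\to1$ in probability. As $\mathbb E[M'-M]=o(n\alpha)$, the same holds for $M$.

Given its cycle type, $\sigma_k$ is a uniform relabelling of a fixed permutation. Then $Z$ is a sum of $M$ indicators, one for each arrow $a\to\sigma_k(a)$, each of mean $|U||V|+o(1)$. An arrow meets at most two others, and disjoint arrows have covariance $o(1)$. Chebyshev's inequality gives $Z/M\to|U||V|$ in probability. ∎

## 4. Factorizations and sets of chords

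### 4.1. Proof of Theorem 1.2 in regimes (B) and (C)

Let $\mathfrak C$ be the space of non-trivial chords and $\mathsf u$ the law of a uniform chord. On a compact subset of $\mathfrak C$, lengths are bounded below. By Lemma 3.1(i) and Proposition 3.2(i), the joint law of the chords of any $r$ distinct factors, divided by $p^r$, converges vaguely on $\mathfrak C^r$ to $\mathsf u^{\otimes r}$. This holds uniformly in the indices of the factors.

In regime (B), fix $c<\infty$ and consider the point processes
$$\sum_{i\le cT_n}\delta_{(i/T_n,\ t_i)}\qquad\text{and}\qquad\sum_{i\le cT_n}\delta_{(i/T_n,\ t_{m+1-i})}$$
on $[0,c]\times\mathfrak C$. Their joint factorial moment measures converge to those of two independent Poisson processes of intensity $dt\otimes\mathsf u$. By the method of moments, they converge in distribution to these processes. In regime (C), the same argument shows that $\sum_{i\le c}\delta_{t_i}$ converges to a $\mathrm{Binomial}(c,p_\infty)$ number of independent uniform chords.

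A chord with $|\tau|\le\varepsilon$ lies within distance $\pi\varepsilon$ of $\mathbb S$, and the limit has finitely many chords. This proves the convergence of $\dot{\mathcal F}$ in (i) and in (2).

In both regimes, $T_n^2/n\to0$. By Proposition 3.2(ii) and Lemma 3.1(i), with probability tending to $1$ the first $\lfloor cT_n\rfloor$ factors have disjoint supports, and so do the last $\lfloor cT_n\rfloor$. On this event, for every $k\le cT_n$:

- $\dot{\mathcal P}_k=\dot{\mathcal F}_k$;
- $\dot{\mathcal P}_{m-k}$ is within $2\pi/n$ of the union of $\mathbb S$ and the chords of the last $k$ factors, since $\sigma_{m-k}=\zeta_nt_m\cdots t_{m-k+1}$.

This proves (i), (2), and the convergence of the second coordinate in (iii).

As $c\to\infty$, $\mathbf X_c\to\overline{\mathbb D}$ almost surely. By monotonicity, $\dot{\mathcal F}_{K_n}\to\overline{\mathbb D}$ whenever $K_n/T_n\to\infty$. This gives the first coordinate in (ii) and (iii).

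Finally, in case (ii), Theorem 1.3 shows that any two given disjoint arcs of positive length are joined by a chord of $\dot{\mathcal P}_{K_n}$ with probability tending to $1$. Hence $\dot{\mathcal P}_{K_n}\to\overline{\mathbb D}$. ∎

### 4.2. Proof of Theorem 1.2 in regime (A)

We use four published results.

**(K1)** [FK18, Theorem 1.3 and Section 4.5.1]. If $g=0$ and $\min(k,n-k)/\sqrt n\to\infty$, then $(\dot{\mathcal F}_k,\dot{\mathcal P}_k,\dot{\mathcal F}_{n-1})\to(\mathbf L_\infty,\mathbf L_\infty,\mathbf L_\infty)$.

**(K2)** [FK18, Section 3.4]. Let $g=0$, $k\sim c\sqrt n$ with $c>0$, and $\varepsilon>0$. With probability tending to $1$, each component of the forest with edges $t_1,\dots,t_k$ has at most three vertices, and each component with three vertices has two of them at distance at most $\varepsilon n$.

**(K3)** [FLT22, Section 1.3]. For fixed $g$, $(\dot{\mathcal F}_{\lfloor c\sqrt n\rfloor})_{c\ge0}\to(\mathbf X_c)_{c\ge0}$ for the Skorokhod topology, jointly with $\dot{\mathcal F}_m\to\mathbf X_\infty$.

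**(K4)** [FLT22, Section 1.2]. For fixed $g$, the following procedure gives a uniform element of $\mathfrak M_n^g$, up to $o(1)$ in total variation. Take independently a uniform $F^0\in\mathfrak M_n^0$, $g$ uniform triples of points, and $2g$ uniform positions. For each triple, suitably named $\{x,y,z\}$, insert $(x,y)$ and $(x,z)$ in $F^0$ at two of these positions, so that the product is an $n$-cycle. Then relabel the points by the permutation $\varphi$ that fixes $1$ and turns this product into $\zeta_n$.

In [FLT22], a relabelling follows each pair of insertions. In (K4) we have postponed all relabellings to the end, which is harmless because the preimage of a uniform triple is uniform.

We also use standard properties of $\mathbf L_\infty$. An independent uniform point is almost surely a leaf of the Brownian tree. It is therefore the endpoint of no non-trivial chord of $\mathbf L_\infty$, and arbitrarily short chords straddle it. Moreover, if laminations converge to $\mathbf L_\infty$, then the non-trivial limits of their chords are exactly the non-trivial chords of $\mathbf L_\infty$.

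**Lemma 4.1.** *Fix $g$ and let $k=k_n\le m/2$. Then $d_H(\dot{\mathcal F}_k,\dot{\mathcal P}_k)\to0$ in probability. If $k/\sqrt n\to\infty$, then also $d_H(\dot{\mathcal F}_k,\dot{\mathcal F}_m)\to0$ in probability.*

*Proof.* We use (K4), and call the $3g$ chosen points *marked*. A superscript $0$ refers to $F^0$, and $\bar\sigma_k$ denotes a partial product before relabelling.

Suppose that $(x,y)$ is inserted after $v$ factors of $F^0$. Then $\sigma_v^0\,(x,y)=(x',y')\,\sigma_v^0$, where $x'$ and $y'$ are the preimages of $x$ and $y$ under $\sigma_v^0$. Consequently
$$\bar\sigma_k=\omega_k\,\sigma^0_{k'},\qquad k-2g\le k'\le k,$$
where $\omega_k$ is the product of the transpositions $(x',y')$ attached to the insertions made so far. Let $\Sigma$ be the set of the at most $4g$ primed points.

The chord $[x'/n,x/n]$ belongs to $\dot{\mathcal P}_v^0$, which converges to $\mathbf L_\infty$ by (K1). Since the marked points are uniform and independent of $F^0$, we get $x'-x=o(n)$ in probability. Also $\bar\sigma_m(a)=\omega_m(a)+1$, so
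$$\varphi(a+1)=\varphi(a)+1\qquad\text{for }a\notin\Sigma.\tag{12}$$
Passing to subsequences, we treat two cases.

*First case: $k=O(\sqrt n)$.* With probability tending to $1$, no insertion occurs up to time $k$. By (K2), the first $k$ factors of $F^0$ form isolated edges and two-edge paths, and each path has two vertices at distance $o(n)$.

The number of these paths is tight. Indeed, by Dénes' correspondence, two given factors are adjacent with the same probability as two random edges of a uniform Cayley tree, which is $O(1/n)$. The paths are independent of the marked points, so with probability tending to $1$ their short arcs avoid $\Sigma$. By (12), each path still has two vertices at distance $o(n)$ after relabelling. The set $\dot{\mathcal P}_k$ is obtained from $\dot{\mathcal F}_k$ by completing these paths into triangles, so $d_H(\dot{\mathcal F}_k,\dot{\mathcal P}_k)\to0$.

*Second case: $k/\sqrt n\to\infty$.* By (K1) and Skorokhod's theorem, we may assume that $\dot{\mathcal F}^0_{k'}$, $\dot{\mathcal P}^0_{k'}$ and $\dot{\mathcal F}^0_{n-1}$ converge almost surely to the same $\mathbf L_\infty$, and that the rescaled marked and primed points converge. Fix a realization. By (12), along a subsequence, $\varphi(\lfloor n\,\cdot\rfloor)/n$ converges locally uniformly outside the marked points to an interval exchange $\Psi$.

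Consider one triple, with primed transpositions $(x',y')$ and $(x'',z')$. Let $B$ be the union of three short arcs around $x$, $y$ and $z$. The cycle $\bar\sigma_m$ enters $B$ exactly three times. Suppose that $x'$ precedes $x''$. Then:

- entering near $x$, it jumps from $x'$ to $y'+1$ and leaves near $y$;
- entering near $y$, it jumps to $x'+1$, then from $x''$ to $z'+1$, and leaves near $z$;
- entering near $z$, it jumps to $x''+1$ and leaves near $x$.

If $x''$ precedes or equals $x'$, entrances and exits are likewise matched by a $3$-cycle. It follows that the three chords $[\Psi(u-),\Psi(u+)]$, for $u$ in the limiting triple, form a triangle $\mathcal T$. The vertices of $\mathcal T$ are the only limit points of $\varphi(a_n)/n$ when $a_n/n$ tends to a point of the triple.

We claim that $\dot{\mathcal F}_k$, $\dot{\mathcal P}_k$ and $\dot{\mathcal F}_m$ all converge to the union of $\mathbb S$, the $g$ triangles $\mathcal T$, and the chords $[\Psi(u),\Psi(u')]$, where $[u,u']$ runs over the non-trivial chords of $\mathbf L_\infty$.

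Each chord $[\Psi(u),\Psi(u')]$ is a limit of chords of each of the three sets, because $u$ and $u'$ are unmarked. So are the sides of the triangles, because arbitrarily short chords straddle each marked point.

Conversely, take a sequence of chords of one of the three sets whose endpoints, before relabelling, converge to $u$ and $u'$. Either $u$ and $u'$ are unmarked and $[u,u']$ is a possibly trivial chord of $\mathbf L_\infty$, or they belong to the same triple. In the latter case, any limit after relabelling is a side or a vertex of a triangle. This proves the claim, and the lemma follows. ∎

*End of the proof of Theorem 1.2.* By its Poissonian construction, $(\mathbf X_c)$ has no fixed discontinuity. So (K3) and Lemma 4.1 give
$$(\dot{\mathcal F}_k,\dot{\mathcal P}_k,\dot{\mathcal F}_m)\longrightarrow(\mathbf X_c,\mathbf X_c,\mathbf X_\infty)\qquad\text{if }k\le m/2\text{ and }k/\sqrt n\to c\in[0,\infty].\tag{13}$$
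This proves (i), and (ii) when $K_n\le m/2$.

Now let $K_n>m/2$, with $(m-K_n)/\sqrt n\to c\in[0,\infty]$. By Lemma 4.1 and monotonicity, $d_H(\dot{\mathcal F}_{K_n},\dot{\mathcal F}_m)\to0$ in probability. By Lemma 3.1(ii), the pair $(\dot{\mathcal F}_m,\dot{\mathcal P}_{K_n})$ is within $2\pi/n$ of the mirror image of the pair $(\dot{\mathcal F}^*_m,\dot{\mathcal P}^*_{m-K_n})$ built from $(t_i^*)$. By (13), the latter pair converges to $(\mathbf X_\infty,\mathbf X_c)$.

The law of this limit is invariant under reflection. Indeed, the Brownian excursion is invariant under time reversal, and the exchange of two arcs commutes with reflection. This proves (iii) and the remaining part of (ii). ∎
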